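# The Joint E-Posterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** An e-posterior gives valid frequentist risk bounds for loss functions chosen after the data are seen, but validity does not make the bounds small. We construct, for every statistical model, an e-posterior whose bounds are small for all loss functions at once. Suppose the parameter of interest takes $M$ values, the nuisance parameters are arbitrary, and a $[0,1]$-valued loss is chosen after $t$ studies. If some rule based on a fresh study has maximal risk $r$, then on every data set our e-posterior offers an action whose risk bound is, to first order, at most the $R>r$ solving $\mathrm{kl}(r\|R)=(\log M)/t$. This law is exact: in the worst case no method improves on it, not even Bayes with the correct prior. For convex dominated hypotheses, the construction also attains the optimal error exponent of every decision problem at the same sample size. For $k$-dimensional functionals of arbitrary models, it matches minimax risks for Lipschitz losses from $m$ observations at the cost of a factor $O(k\log m)$ in sample size.

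## 1 Introduction and Overview

A summary of uncertainty is most valuable if it can be handed to someone whose decision problem was unknown when the summary was made. The Bayes posterior can be used in this way, provided one trusts the prior. Grünwald (2023) proposed a frequentist counterpart, the *e-posterior*. It yields a valid risk bound for every action and loss function, even if these are selected after looking at the data.

Validity alone is cheap: the e-posterior that is identically 1 is valid and says nothing. Grünwald's paper therefore ends with two questions. Which e-posterior should one use, and when are its bounds tight enough to matter? It answers them for particular losses, in simple testing and in one-dimensional exponential families. Andrews and Chen (2025) showed that for any *given* loss, every valid risk assessment is matched by some e-posterior. But that e-posterior is built from the loss, whereas a posterior is meant to be computed before the loss is known. We answer both questions, in a minimax sense, for arbitrary models.

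**The Main Result.** Suppose that a decision maker (DM) inspects $t$ studies and then settles on a loss $L$. The orthodox remedy for such peeking is to register $L$, choose an optimal rule for it, and run a new study. Can DM do as well without the new study?

She nearly can. Let the parameter of interest take $M$ values, let $0\le L\le1$, and let the new study achieve maximal risk $r$. To first order, a single *joint e-posterior*, constructed without knowledge of $L$, certifies the risk $R>r$ given by

$$
\mathrm{kl}(r\|R):=r\log\frac rR+(1-r)\log\frac{1-r}{1-R}=\frac{\log M}{t}. \tag{1}
$$

Nuisance parameters do not appear, and we need no regularity, compactness or dominating measure. We also show that (1) cannot be improved.

**Formal Definitions.** A *study* is a random element $X$ of a measurable space $\mathcal X$. A *model* is a family $(H_\theta)_{\theta\in\Theta}$ of nonempty sets of distributions for $X$. Typically $H_\theta$ contains all distributions at which some functional equals $\theta$, but the sets may overlap. The data $Y=(X_1,\dots,X_t)$ are i.i.d. A study may itself be a batch of $n$ observations. Until Section 4.4, $\Theta$ is finite.

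An *e-collection* consists of nonnegative statistics $S_\theta(Y)$ with $\mathbf E_P[S_\theta]\le1$ for all $P\in H_\theta$. For a nonnegative loss $L$ on $\Theta\times\mathcal A$, the e-posterior and its risk bound are

$$
\bar P(\theta\mid y)=\frac1{S_\theta(y)},\qquad \bar R(y,a)=\sup_{\theta}\bar P(\theta\mid y)L(\theta,a),
$$

with $\infty\cdot0=0$ and $0/0=0$. We have $L(\theta,a)/\bar R(y,a)\le S_\theta(y)$. Hence $\mathbf E_P[L(\theta,a)/\bar R(Y,a)]\le1$ for $P\in H_\theta$, however $L$ and $a$ depend on $Y$.

A *mixed action* $\mu$ is a finitely supported distribution on $\mathcal A$, and its loss is the average loss. The e-posterior minimax value is

$$
\bar R^*(y,L)=\inf_\mu\bar R(y,\mu).
$$

A *replication rule* is a map $\delta:\mathcal X\to\mathcal A$ for which each $L(\theta,\delta(\cdot))$ is measurable. It has *risk at most $r_\theta$* if $\mathbf E_P L(\theta,\delta(X))\le r_\theta$ for all $P\in H_\theta$. Randomized rules are included by appending a uniform variable to $X$.

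**Contents of this Paper.** Section 2 constructs the joint e-posterior and proves the inequality on which everything rests. Section 3 establishes (1) and its optimality. Section 4 treats small risks, data-dependent competitors, competitors that use all $t$ studies, and continuous parameters. Section 5 discusses earlier work and limitations. Three longer proofs are in the Supplementary Material.

### 1.1 Two Examples

**Example 1 [Naming a False Hypothesis].** Let $\mathcal X=\Theta=\mathcal A=\{1,2,3\}$, $H_\theta=\{P:P(\{\theta\})=0\}$ and $L(\theta,a)=\mathbf 1_{a=\theta}$. Any two hypotheses intersect, so no test of one against another has worst-case power above its level. Yet the rule $\delta(x)=x$ has risk 0. Pairwise minimax tests thus miss information that some losses need. This is why we choose the e-variables for all hypotheses *jointly*.

**Example 2 [A Nonparametric Functional].** Let $\theta\in[0,1]$ be any functional of any class of distributions, say a mean outcome under missing data with nuisance functions of low smoothness. The minimax rate may be slower than parametric, or unknown. In Section 4.4 we obtain an e-posterior that attains it up to a logarithmic factor in sample size.

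## 2 The Joint E-Collection

Fix a finite list $H_1,\dots,H_M$ of nonempty sets of distributions, weights $w_j>0$ with $\sum_jw_j<1$, and $\lambda>0$. Let $\mathcal E_j$ be the convex set of measurable functions $e>0$ on $\mathcal X$ that are bounded, are bounded away from 0, and satisfy $\mathbf E_P[e]\le1$ for all $P\in H_j$.

A *mean* is a positive linear functional $K$ on the bounded measurable functions with $K(1)=1$; in other words, it is a finitely additive probability. The means form a convex set $\mathcal K$ that is compact under pointwise convergence. They are only a tool. By the separating hyperplane theorem, for bounded measurable $f_1,\dots,f_M$,

$$
(Kf_1,\dots,Kf_M)\in\overline{\mathrm{conv}}\{(f_1(x),\dots,f_M(x)):x\in\mathcal X\}, \tag{2}
$$

so $K$ can be approximated on these functions by finitely supported distributions. Define

$$
A_j(K)=\inf_{e\in\mathcal E_j}K(e^{-\lambda})\in[0,1],\qquad D_j(K)=-\log A_j(K).
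$$

As an infimum of continuous affine functions, $A_j$ is concave and upper semicontinuous. Hence $D_j$ is convex. It measures how well one can bet against $H_j$ if outcomes follow $K$. For finite $\mathcal X$ it is a Rényi divergence from the convex hull of $H_j$ (compare Larsson et al., 2025), but we do not use this.

**Theorem 1 [One Simulator for All Hypotheses].** *There are processes $S_{j,t}=\prod_{s\le t}e_{j,s}(x_s)$, with $e_{j,s}\in\mathcal E_j$ depending measurably on $x_1,\dots,x_{s-1}$, that have the following property. For every $t\ge1$ and every sequence $x_1,\dots,x_t$ there is a single mean $K$ such that*

$$
t\,D_j(K)\le\log\frac1{w_j}+\lambda\log S_{j,t}\qquad\text{for all }j. \tag{3}
$$

*Each $S_{j,t}$ is a nonnegative supermartingale under every $P\in H_j$.*

In words, $K$ imitates a fresh study under all hypotheses at once, and it can fail to imitate $H_j$ only to the extent that we already hold evidence against $H_j$.

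We use the minimax theorem of Fan (1953). Let $C$ be a compact convex set and $E$ a convex set. If $g:C\times E\to\mathbb R$ is concave and upper semicontinuous in its first argument and convex in its second, then $\max_C\inf_Eg=\inf_E\max_Cg$.

**Lemma 1 [One Study].** *For all $u\in(0,\infty)^M$ and $\eta>0$ there are a mean $K$, with all $A_j(K)>0$, and functions $e_j\in\mathcal E_j$ such that*

$$
\sum_ju_j\frac{e_j(x)^{-\lambda}}{A_j(K)}\le(1+\eta)\sum_ju_j\qquad\text{for all }x\in\mathcal X.
$$

*Proof.* Let $F(K)=\sum_ju_j\log A_j(K)$. Choose $P_j\in H_j$ and put $K_0=M^{-1}\sum_jP_j$. For $e\in\mathcal E_j$, Jensen's inequality gives $K_0(e^{-\lambda})\ge M^{-1}(\mathbf E_{P_j}e)^{-\lambda}\ge M^{-1}$. Thus $F(K_0)$ is finite. Being upper semicontinuous, $F$ attains a finite maximum at some $K\in\mathcal K$, where all $A_j(K)>0$.

For $K'\in\mathcal K$ and $0<s<1$, concavity of $A_j$ gives

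$$
0\ge F((1-s)K+sK')-F(K)\ge\sum_ju_j\log\Big(1+s\Big(\frac{A_j(K')}{A_j(K)}-1\Big)\Big).
$$

Dividing by $s$ and letting $s\downarrow0$, we find $\sum_ju_jA_j(K')/A_j(K)\le\sum_ju_j$.

For $e=(e_1,\dots,e_M)\in\prod_j\mathcal E_j$, put

$$
g(K',e)=K'\Big(\sum_ju_je_j^{-\lambda}/A_j(K)\Big).
$$

This is continuous and affine in $K'$ and convex in $e$. We have just shown that $\max_{K'}\inf_eg\le\sum_ju_j$. By the minimax theorem, some $e$ has $\max_{K'}g(K',e)\le(1+\eta)\sum_ju_j$. Now let $K'$ be the point mass at $x$. ∎

*Proof of Theorem 1.* Choose $\eta_s>0$ with $\prod_{s\ge1}(1+\eta_s)^2\le1/\sum_jw_j$. For each $s$ and each positive rational vector $u'$, fix one solution of Lemma 1 for $(u',\eta_s)$.

Start with $u_{j,0}=w_j$. At step $s$, let $u'$ be the first vector, in a fixed enumeration of the rational ones, with $u_{j,s-1}\le u'_j\le(1+\eta_s)u_{j,s-1}$ for all $j$. Let $K_s$ and $(e_{j,s})_j$ be the corresponding solution, and update

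$$
u_{j,s}=u_{j,s-1}\,e_{j,s}(x_s)^{-\lambda}/A_j(K_s).
$$

The choice is among countably many solutions and depends measurably on the past. Since $e_{j,s}\in\mathcal E_j$, the supermartingale property follows.

By Lemma 1, $\sum_ju_{j,s}\le(1+\eta_s)^2\sum_ju_{j,s-1}$. Hence

$$
1\ge u_{j,t}=w_j\,S_{j,t}^{-\lambda}\exp\Big(\sum_{s\le t}D_j(K_s)\Big).
$$

Take $K=t^{-1}\sum_{s\le t}K_s$ and use convexity of $D_j$. ∎

**Example 3 [Simple Hypotheses].** Let $\mathcal X$ be finite, let $H_j=\{p_j\}$ with $p_j>0$, and take $\lambda=1$. For a mass function $q$ put $\rho_j=\sum_x\sqrt{q(x)p_j(x)}$. Then $A_j(q)=\rho_j^2$, and Lemma 1 holds exactly, with $q$ maximizing $\sum_ju_j\log\rho_j$ and $e_j=\sqrt{q/p_j}/\rho_j$. The update of $u$ is Bayes' rule with likelihood $\sqrt{p_j}/\rho_j$. Theorem 1 extends this corrected fractional posterior to arbitrary nuisance parameters, without a prior on them.

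**Definition 1 [Joint E-Posterior].** Apply Theorem 1 to a list that contains every $H_\theta$, $\theta\in\Theta$, and possibly further submodels. For $0<\gamma\le1/3$, the *joint e-posterior* is $\bar P(\theta\mid y)=1/\tilde S_\theta(y)$, where

$$
\tilde S_\theta=1-\gamma+\gamma S_{\theta,t}.
$$

This dampening is taken from Grünwald (2023). The result is again a supermartingale, so it remains valid under optional stopping. The default weights are $w_j=1/(M+1)$.

## 3 The Price of a Post-Hoc Loss

Put $\beta=\lambda/(1+\lambda)$. The binary Rényi divergence and its upper inverse are

$$
d_\beta(r\|R)=-(1+\lambda)\log\big(r^\beta R^{1-\beta}+(1-r)^\beta(1-R)^{1-\beta}\big),
$$

$$
U_\beta(r,\kappa)=\max\{R\in[r,1]:d_\beta(r\|R)\le\kappa\}.
$$

The argument of the logarithm is concave in $R$ and has its maximum 1 at $R=r$. So $d_\beta(r\|\cdot)$ is convex and nondecreasing on $[r,1]$, and $U_\beta(r,\cdot)$ is concave, nondecreasing and nonnegative. In particular,

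$$
U_\beta(r,z\kappa)\le z\,U_\beta(r,\kappa)\quad(z\ge1),\qquad U_{1/2}(r,\kappa)\le(\sqrt r+\sqrt\kappa)^2. \tag{4}
$$

The second bound follows from $-\log v\ge1-v$, which gives $d_{1/2}(r\|R)\ge(\sqrt R-\sqrt r)^2$. Finally, $d_\beta\to\mathrm{kl}$ on $(0,1)^2$ as $\lambda\to\infty$.

**Lemma 2 [From Bets to Risks].** *Let $f:\mathcal X\to[0,1]$ be measurable, with $\mathbf E_Pf\le r\le1$ for all $P\in H_j$. Then $Kf\le U_\beta(r,D_j(K))$ for every mean $K$.*

*Proof.* We may assume $Kf>r$. Take $r<r'<R'<Kf$ and put

$$
Z=r'^\beta R'^{1-\beta}+(1-r')^\beta(1-R')^{1-\beta},\qquad
e_0=\frac1Z\Big(\frac{1-R'}{1-r'}\Big)^{1-\beta},\qquad e_1=\frac1Z\Big(\frac{R'}{r'}\Big)^{1-\beta}.
$$

Then $0<e_0<e_1$ and $(1-r')e_0+r'e_1=1$. Therefore $e=(1-f)e_0+fe_1$ belongs to $\mathcal E_j$. By convexity, $e^{-\lambda}\le(1-f)e_0^{-\lambda}+fe_1^{-\lambda}$. Using $Kf>R'$ and $\lambda(1-\beta)=\beta$,

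$$
A_j(K)\le(1-R')e_0^{-\lambda}+R'e_1^{-\lambda}=Z^{1+\lambda}.
$$

Letting $r'\downarrow r$ and $R'\uparrow Kf$ gives $d_\beta(r\|Kf)\le D_j(K)$. ∎

**Theorem 2 [Every Model, Every Bounded Loss].** *Consider the joint e-posterior of any model, and put*

$$
\kappa_\theta=\frac{\log(1/w_\theta)+\lambda\log(1/\gamma)}t .
$$

*For every $t\ge1$, every $y$, every loss with values in $[0,1]$ and every replication rule with risk at most $r_\theta\le1$,*

$$
\bar R^*(y,L)\le\frac1{1-\gamma}\max_\theta U_\beta(r_\theta,\kappa_\theta). \tag{5}
$$

*More precisely, for each $\epsilon>0$ there is a mixed action $\mu$ with $\bar P(\theta\mid y)L(\theta,\mu)\le U_\beta(r_\theta,\kappa_\theta)/(1-\gamma)+\epsilon$ for all $\theta$.*

*Proof.* Let $K$ be as in Theorem 1 and put $z_\theta=\tilde S_\theta(y)/(1-\gamma)\ge1$. Then $S_{\theta,t}\le z_\theta/\gamma$. Since $\log(1/\gamma)\ge1$, we also have $\lambda/t\le\kappa_\theta$. So (3) gives

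$$
D_\theta(K)\le\kappa_\theta+(\lambda/t)\log z_\theta\le z_\theta\kappa_\theta. \tag{6}
$$

Let $f_\theta=L(\theta,\delta(\cdot))$. By Lemma 2 and (4), $Kf_\theta\le z_\theta U_\beta(r_\theta,\kappa_\theta)$. By (2), the vector $(Kf_\theta)_\theta$ is a limit of loss vectors of mixed actions. Divide by $\tilde S_\theta(y)=(1-\gamma)z_\theta$. ∎

With $\lambda=1$, default weights and maximal risk $r$, the bound (5) yields

$$
\bar R^*(y,L)\le\frac1{1-\gamma}\bigg(\sqrt r+\sqrt{\frac{\log((M+1)/\gamma)}t}\bigg)^2 .
$$

DM needs neither $K$ nor $\delta$: she computes the e-posterior minimax action from $\bar P$ and $L$ alone. The weights act as a prior that need not be believed. A poor choice weakens the bound but does not affect validity.

**The Exact Price.** Let $V(t,M,r)$ be the infimum of all $v$ with the following property. Every model with $|\Theta|\le M$ has an e-collection on $\mathcal X^t$ such that $\bar R^*(y,L)\le v$ for all $y$ and for all $[0,1]$-valued losses that admit a replication rule of maximal risk at most $r$.

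**Theorem 3 [Exact Price].** *Let $0<r<1$, and let $t\to\infty$ with $(\log M_t)/t\to\kappa\in(0,\infty)$. Then*

$$
V(t,M_t,r)\to R^*,\qquad\text{where }R^*\in(r,1)\text{ solves }\mathrm{kl}(r\|R^*)=\kappa.
$$

*The lower bound holds for all methods. There are models, and data-dependent choices of such losses, for which every method has expected loss at least $R^*-o(1)$ when $\theta$ is drawn uniformly.*

*Proof of the upper bound.* Use Theorem 2 with $\lambda=\sqrt t$, $\gamma=1/t$ and all weights $1/(M_t+1)$. Then $\kappa_\theta\to\kappa$. For $R^*<R<1$ we have $d_\beta(r\|R)\to\mathrm{kl}(r\|R)>\kappa$, so eventually $U_\beta(r,\kappa_\theta)\le R$. ∎

The lower bound is proved in Supplement A. One might fear that replacing the Bayesian expectation over $\theta$ by a supremum makes e-posteriors needlessly pessimistic. By Theorem 3, in the worst case this replacement costs nothing to first order. The whole gap between $r$ and $R^*$ is the value of new data, and a Bayesian who knows the true prior forgoes it too.

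## 4 Four Further Guarantees

### 4.1 Small Risks

The additive term in (5) is too crude if $r$ is much smaller than the largest loss. For many familiar losses it can be made exponentially small.

Say that $L$ has *Helly constants* $(h,b)$ if the following holds for every finite nonempty $J\subseteq\Theta$ and every $\ell\ge0$. Whenever any $h$ or fewer members of $J$ share an action with loss at most $\ell$, some action has loss at most $b\ell$ on all of $J$. There are three standard cases:

1. Any loss on $h$ actions has constants $(h,1)$. If no action works for $J$, choose one obstruction for each action.
2. Any loss that is quasi-convex in $a$, on a convex set $\mathcal A\subseteq\mathbb R^d$, has constants $(d+1,1)$, by Helly's theorem.
3. The $p$-th power of any metric on $\mathcal A=\Theta$ has constants $(2,2^p)$. Take any member of $J$ as the action.

**Proposition 1 [Multiplicative Bound].** *Let $\lambda=1$ and $w=\min_\theta w_\theta$. Suppose $L$ takes values in $[0,B]$, has Helly constants $(h,b)$, and admits a replication rule of maximal risk at most $r$. Then for every $y$ there is a nonrandomized action $a$ with*

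$$
\bar R(y,a)\le\max\Big\{\frac{4bh\,r}{1-\gamma},\ \frac{B}{\gamma w}\exp\Big(-\frac t{4h}\Big)\Big\}.
$$

*Proof.* Let $J=\{\theta:D_\theta(K)<1/(4h)\}$, and let $f_\theta$ be the indicator of $L(\theta,\delta(x))>4hr$. By Markov's inequality, $\mathbf E_Pf_\theta\le1/(4h)$ on $H_\theta$. Lemma 2 and (4) give $Kf_\theta<1/h$ for $\theta\in J$.

A sum of at most $h$ of these indicators thus has $K$-mean below 1, and so vanishes at some $x$. The corresponding parameters share the action $\delta(x)$ with loss at most $4hr$. Hence some $a$ has $L(\theta,a)\le4bhr$ on $J$; if $J$ is empty, take any $a$.

For $\theta\in J$, use $\tilde S_\theta\ge1-\gamma$. For $\theta\notin J$, inequality (3) gives $\tilde S_\theta\ge\gamma w\exp(t/(4h))$. ∎

### 4.2 Lucky Data

A competitor may report a bound $\hat R(X)\ge0$ that is valid everywhere but small only on some easy submodel. Call $(\delta,\hat R)$ *valid* if $\mathbf E_P[L(\theta,\delta(X))/\hat R(X)]\le1$ for all $\theta$ and all $P\in H_\theta$. This includes every e-posterior for one study, even one tailored to $L$. The joint e-posterior shares the competitor's luck, provided that the submodel is on its list.

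**Proposition 2 [Luckiness].** *Let the data come from some $P\in H_i$, where $H_i$ is on the list, and let $0<\alpha<1$. With probability at least $1-\alpha$, the following holds simultaneously for all $t$, all $[0,1]$-valued losses, all valid $(\delta,\hat R)$ and all $\rho,\epsilon\in(0,1]$. If $Q(\hat R(X)>\rho)\le\epsilon$ for all $Q\in H_i$, and*

$$
p:=U_\beta\Big(\epsilon,\frac{\log(1/w_i)+\lambda\log(1/\alpha)}t\Big)<1,
$$

*then*

$$
\bar R^*(Y,L)\le\frac{\max_\theta U_\beta(\rho,\kappa_\theta)}{(1-\gamma)(1-p)}.
$$

*Proof.* By Ville's inequality, $\sup_tS_{i,t}\le1/\alpha$ with probability at least $1-\alpha$. Work on this event and let $G=\{\hat R\le\rho\}$. By (3) and Lemma 2, $K(\mathbf 1_G)\ge1-p$.

Put $f_\theta=L(\theta,\delta(\cdot))\mathbf 1_G$. Validity gives $\mathbf E_Qf_\theta\le\rho$ for $Q\in H_\theta$. By Lemma 2, (6) and (4), $Kf_\theta\le z_\theta U_\beta(\rho,\kappa_\theta)$. Now apply (2), on $G$, to the conditional mean $f\mapsto K(f\mathbf 1_G)/K(\mathbf 1_G)$, and divide by $\tilde S_\theta$. ∎

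### 4.3 Competitors That Use All the Data

So far the competitor had one study and the e-posterior had $t$. For convex hypotheses, and on the exponential scale, this advantage is not needed.

**Proposition 3 [All Error Exponents at Once].** *Suppose that the $H_\theta$ are convex and dominated by one $\sigma$-finite measure. Fix $\epsilon>0$ and $0<C<\infty$. For every sufficiently small $\lambda$ there is a $t_0$ with the following property. For all $t\ge t_0$, all $y$, all losses with values in $[0,B]$, and all rules $\delta:\mathcal X^t\to\mathcal A$ with $\sup_{P\in H_\theta}\mathbf E_PL(\theta,\delta(Y))\le r_\theta$, some nonrandomized action $a$ satisfies*

$$
\bar P(\theta\mid y)L(\theta,a)\le\max\{r_\theta\exp(\epsilon t),\ B\exp(-Ct)\}\qquad\text{for all }\theta.
$$

The proof is in Supplement B.

There is no need to commit to one $\lambda$. In Definition 1, we may replace $S_{\theta,t}$ by a mixture over all rational $\lambda>0$, with weights $\pi_\lambda>0$. Our proofs use only $\tilde S_\theta\ge1-\gamma$ and $\tilde S_\theta\ge\gamma S_{\theta,t}$. They therefore apply to each component, with $\gamma\pi_\lambda$ in the second inequality. This single e-posterior satisfies Proposition 3 for all $\epsilon$ and $C$.

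### 4.4 Continuous Parameters

Now let $H_\theta$ describe one observation, and let $m$ be the sample size. The next result needs no advance choice of sample size, batch size or resolution.

**Proposition 4 [Arbitrary Functionals].** *Let $\Theta\subseteq[0,1]^k$, let the model be arbitrary, and let $0<\gamma\le1/3$. There are e-collections $(\tilde S_{\theta,m})_{m\ge1}$ with $\mathbf E_P[\sup_m\tilde S_{\theta,m}]\le1$ for all $P\in H_\theta$, for which the following holds.*

*Take any integers $1\le n\le m$ and $N\ge1$, and put*

$$
t=\lfloor m/n\rfloor,\qquad c=(k+4)\log N+4\log n+2\log(12/\gamma).
$$

*Let $L$ take values in $[0,1]$, with $|L(\theta,a)-L(\theta',a)|\le\omega$ whenever $\|\theta-\theta'\|_\infty\le1/N$. If some rule based on $n$ observations has maximal risk at most $r$, then for all $y\in\mathcal X^m$,*

$$
(1-\gamma)\bar R^*(y,L)\le\big(\sqrt{r+\omega}+\sqrt{c/t}\big)^2+\omega. \tag{7}
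$$

*If $L$ also has Helly constants $(h,b)$, then some nonrandomized action satisfies*

$$
(1-\gamma)\bar R(y,a)\le\max\Big\{4bh(r+\omega)+\omega,\ \exp\Big(\frac c2-\frac t{8h}\Big)\Big\}. \tag{8}
$$

The proof is in Supplement C.

**Example 4 [Example 2, Continued].** Take squared error on $[0,1]$, with $\gamma=1/3$ and $N=m^2$. Then $(h,b)=(2,1)$, $\omega=2/m^2$ and $c\le14\log m+8$. Let $r_n$ be the minimax risk from $n$ observations. By (8), for every data set and every $n\le m/\lceil144\log m+64\rceil$,

$$
\bar R^*(y,L)\le12\,r_n+27/m^2.
$$

The same e-posterior gives analogous bounds for absolute error, for asymmetric convex losses, and for any other Lipschitz loss with bounded Helly constants that DM selects later.

## 5 Additional Background and Discussion

**Post-Hoc Decisions.** Validity of e-posterior risk bounds is due to Grünwald (2023). Andrews and Chen (2025) prove essential completeness for a given loss, and Chugg et al. (2025) study admissibility of post-hoc tests. Koning (2026) and Bai and Ramdas (2026) develop general closure frameworks. To our knowledge, none of these works provides one e-collection that is near-optimal for all losses in an arbitrary model. The form of (1) recalls the PAC-Bayes-kl bound (Seeger, 2002). There the loss is fixed in advance and the first argument is an empirical risk.

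**Origins of the Construction.** Optimal tests between two convex sets go back to Le Cam (1973) and Birgé (1983). Their e-value counterpart is the joint information projection of Grünwald et al. (2024). Larsson et al. (2025) establish the duality between power utility and Rényi divergence, and Ram et al. (2026) obtain general duality results through weak-* closures. The potential argument in Theorem 1 is that of Vovk's (1990) aggregating algorithm. Combining exponential weights with a minimax problem in each round is known as exploration by optimization (Lattimore and Szepesvári, 2020; Foster et al., 2022).

The closest technical precedent is Chen and Rakhlin (2025); see also Liu et al. (2025). For a given loss, they bound the risk after $t$ rounds in terms of Hellinger neighbourhoods of radius about $\sqrt{(\log M)/t}$ around convexified hypotheses. The order $(\log M)/t$, free of nuisance parameters, thus already appears in their work. Our contributions are the pathwise inequality (3) for supermartingales at every Rényi order, the resulting certificates for all losses at once, and the exact law (1).

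Our lower bound adapts the strong converse for channel coding (Wolfowitz, 1957). Proposition 3 extends a universality that, on finite alphabets, follows from the method of types (Hoeffding, 1965). Supplement C calibrates running maxima as in Shafer et al. (2011).

**Conclusion and Future Work.** Every model has an e-posterior that competes with all decision rules for all bounded losses, and its worst-case price is exactly the code length of the parameter of interest per study. Three limitations remain:

- For large sample spaces, Lemma 1 proves existence and gives no efficient algorithm.
- The competitor's risk is a supremum over each listed hypothesis. We adapt to nuisance parameters only through the submodels placed on the list.
- Theorem 3 is a worst-case statement. In regular models the logarithm in Proposition 4 can be wasteful, as the normal location example of Grünwald (2023) shows. Determining the price model by model is a natural next problem.

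# Supplementary Material

## A The Lower Bound in Theorem 3

Fix $R\in(r,R^*)$. Choose $r_0\in(0,r)$ with $\mathrm{kl}(r_0\|R)<\kappa$, and choose $0<\epsilon<\min\{r-r_0,R/2\}$.

**The Model.** Let $M=M_t$, $\Theta=\{1,\dots,M\}$ and $\mathcal X=\mathcal A=\{0,1\}^M$. Under $\theta$, the coordinates of $X$ are independent. Coordinate $\theta$ is Bernoulli$(r_0)$ and all others are Bernoulli$(R)$. Give $\theta$ the uniform prior, and let $W_y$ be the posterior after $t$ studies. Call $y$ *diffuse* if $\max_\theta W_y(\theta)\le\epsilon^3$.

**The Data Are Usually Diffuse.** Let $p_\theta$ be the mass function of $Y$ under $\theta$. Let $q$ be its mass function when all coordinates are Bernoulli$(R)$. For any $T>0$,

$$
\max_\theta p_\theta\le Tq+\sum_\theta p_\theta\mathbf 1_{p_\theta>Tq}.
$$

Summing over $y$ and using symmetry,

$$
\mathbf E\max_\theta W_Y(\theta)=\frac1M\sum_y\max_\theta p_\theta(y)\le\frac TM+\Pr\nolimits_{\theta=1}\big(p_1(Y)>Tq(Y)\big).
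$$

Under $\theta=1$, $\log(p_1/q)$ is a sum of $t$ bounded i.i.d. terms with mean $\mathrm{kl}(r_0\|R)$. Take $T=\exp(t\kappa')$ with $\mathrm{kl}(r_0\|R)<\kappa'<\kappa$. Both terms on the right then tend to 0. By Markov's inequality, $\Pr(Y\text{ diffuse})\to1$.

**The Loss.** For diffuse $y$, let $L_y(\theta,a)=1$ if

$$
a(\theta)=1\qquad\text{or}\qquad\sum_jW_y(j)a(j)<R-2\epsilon,
$$

and let $L_y(\theta,a)=0$ otherwise. Thus DM must exclude parameters of posterior mass about $R$ without excluding the true one. For all other $y$, let $L_y=0$.

**A Fresh Study Does Well.** Fix a diffuse $y$ and use $\delta(x)=x$. Under any $\theta$, the variable $\sum_jW_y(j)X(j)$ has mean at least $R-\epsilon$ and variance at most $\epsilon^3/4$. By Chebyshev's inequality, the risk is at most $r_0+\epsilon/4\le r$.

**The Old Studies Do Not.** For diffuse $y$, every action has posterior expected loss at least $R-2\epsilon$. Indeed, either its loss is identically 1, or it excludes posterior mass at least $R-2\epsilon$. The same bound holds for mixed actions. Every method therefore has expected loss at least $(R-2\epsilon)\Pr(Y\text{ diffuse})$.

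Suppose an e-collection has $\bar R^*(y,L_y)\le v$ for all $y$. Choose $\mu_y$ with $L_y(\theta,\mu_y)\le(v+\epsilon)S_\theta(y)$ for all $\theta$. This method has expected loss at most $v+\epsilon$, so $\liminf V(t,M_t,r)\ge R-3\epsilon$. Letting $\epsilon\downarrow0$ and $R\uparrow R^*$ proves the lower bound on $V$. Letting them converge slowly enough with $t$ gives the last claim of the theorem. ∎

**Batches of Any Size.** The argument also works with $r_0=0$, any $R<1-\exp(-\kappa)$ and any small $\epsilon$. A study is then the coordinatewise maximum of $n$ i.i.d. vectors of the same form, with parameter $1-(1-R)^{1/n}$ in place of $R$. The posterior depends on the observations only through these maxima. So, for every $n$, a fresh sample of size $n$ can have risk $o(1)$ while $n(\log M)/\kappa$ old observations leave expected loss at least $1-\exp(-\kappa)-o(1)$. The factor $\log M$ in sample size is thus necessary for every $n$.

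## B Proof of Proposition 3

We may take the dominating measure $\nu$ to be a probability, and we identify distributions with their densities. Put $\eta=\epsilon/6$. For nonempty $J\subseteq\Theta$ and $d\in[0,\infty)^J$, call $(J,d)$ *attainable* if there are a density $q_0$ and densities $q_\theta\in H_\theta$ with $\mathrm{KL}(q_0\|q_\theta)\le d_\theta$ for all $\theta\in J$.

**Step 1.** *If $(J,d)$ is not attainable, then for all sufficiently small $\lambda$, every mean $K$ has $D_\theta(K)\ge\lambda(d_\theta-3\eta)$ for some $\theta\in J$.*

The attainable vectors $d'$ form a convex set, by joint convexity of KL, and this set is closed under increasing coordinates. Separation gives a probability vector $\pi$ on $J$ with $\langle\pi,d'\rangle\ge\langle\pi,d\rangle$ on this set; if the set is empty, any $\pi$ will do. After mixing in a little of the uniform vector, we may assume that $\pi>0$ and $\langle\pi,d'\rangle\ge\langle\pi,d\rangle-\eta$.

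Take any $q_\theta\in H_\theta$, $\theta\in J$, and put $Z=\int\prod_\theta q_\theta^{\pi_\theta}d\nu$. If $Z>0$, the density $q_0=\prod_\theta q_\theta^{\pi_\theta}/Z$ satisfies $\sum_\theta\pi_\theta\mathrm{KL}(q_0\|q_\theta)=-\log Z$. Hence, in all cases,

$$
Z\le\exp(\eta-\langle\pi,d\rangle).
$$

For $\xi>0$, put $s=\sum_\theta q_\theta$ and $\tilde q_\theta=q_\theta+\xi s$. Define $g_\theta=\prod_i\tilde q_i^{\pi_i}/\tilde q_\theta$ where $s>0$, and $g_\theta=1$ elsewhere. With $\Lambda=(1+\xi)/\xi$, the vector $g$ belongs to

$$
G=\Big\{g:\ \Lambda^{-1}\le g_\theta\le\Lambda,\ \ \prod_\theta g_\theta^{\pi_\theta}\ge1\ \ \nu\text{-a.e.}\Big\}.
$$

The weighted geometric mean is homogeneous, and it is uniformly continuous on bounded sets. Therefore $\int\prod_i\tilde q_i^{\pi_i}d\nu\to Z$ as $\xi\downarrow0$, uniformly over the choice of the $q_\theta$. We may thus fix $\xi$ such that every choice of the $q_\theta$ admits a $g\in G$ with

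$$
\sum_\theta\pi_\theta\int g_\theta q_\theta\,d\nu\le\exp(2\eta-\langle\pi,d\rangle). \tag{9}
$$

The set $G$ is convex, closed and bounded in $L^2(\nu)^J$, hence weakly compact. The left side of (9) is weakly continuous on $G$, as one sees by truncating $q_\theta$. By the minimax theorem, one $g\in G$ satisfies (9) for all choices of the $q_\theta$. Modify it on a null set so that the constraints defining $G$ hold everywhere.

Put $c_\theta=\sup_{q\in H_\theta}\int g_\theta q\,d\nu$ and $e_\theta=g_\theta/c_\theta\in\mathcal E_\theta$. Then $|\log e_\theta|\le2\log\Lambda$. Moreover, for every $x$,

$$
\sum_\theta\pi_\theta\log e_\theta(x)\ge-\log\sum_\theta\pi_\theta c_\theta\ge\langle\pi,d\rangle-2\eta.
$$

If $2\lambda\log\Lambda\le1$, the inequality $\exp(-u)\le1-u+u^2$ for $|u|\le1$ gives

$$
D_\theta(K)\ge1-K(e_\theta^{-\lambda})\ge\lambda K(\log e_\theta)-4\lambda^2\log^2\Lambda.
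$$

For small $\lambda$ it follows that $\sum_\theta\pi_\theta D_\theta(K)\ge\lambda(\langle\pi,d\rangle-3\eta)$. This proves Step 1.

**Step 2.** Consider the finitely many pairs $(J,d)$ whose coordinates are multiples of $\eta$ not exceeding $C+1+4\eta$. Take $\lambda$ small enough for Step 1 to apply to all the unattainable ones. For each attainable one, fix witnesses $q_0$ and $(q_\theta)$. By the law of large numbers, for all large $t$ and all these pairs, the set

$$
T=\{x\in\mathcal X^t:\ q_0^{\otimes t}(x)\le\exp(t(d_\theta+\eta))\,q_\theta^{\otimes t}(x)\text{ for all }\theta\in J\}
$$

has $q_0^{\otimes t}$-probability at least $1/2$.

Given $y$, let $K$ be as in Theorem 1 and put

$$
v_\theta=\frac{\log S_{\theta,t}+\lambda^{-1}\log(1/w_\theta)}t\ \ge\ \frac{D_\theta(K)}\lambda,\qquad J=\{\theta:v_\theta\le C+1\}.
$$

For $\theta\notin J$ we have $\tilde S_\theta\ge\gamma w_\theta^{1/\lambda}\exp((C+1)t)$. For large $t$ this gives the required bound at such $\theta$, whatever the action. So assume $J\ne\emptyset$.

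For $\theta\in J$, let $d_\theta$ be the least multiple of $\eta$ strictly greater than $v_\theta+3\eta$. By Step 1, $(J,d)$ is attainable. For its set $T$,

$$
\int_TL(\theta,\delta(x))\,q_0^{\otimes t}(x)\,d\nu^{\otimes t}(x)\le\exp(t(d_\theta+\eta))\,r_\theta\qquad(\theta\in J).
$$

By Markov's inequality and a union bound, some $x\in T$ satisfies, for all $\theta\in J$,

$$
L(\theta,\delta(x))\le4|\Theta|\exp(t(d_\theta+\eta))\,r_\theta\le4|\Theta|\,w_\theta^{-1/\lambda}\exp(5\eta t)\,S_{\theta,t}\,r_\theta.
$$

Take $a=\delta(x)$ and use $\tilde S_\theta\ge\gamma S_{\theta,t}$. For large $t$, the constant factor is at most $\exp(\eta t)$. None of the thresholds on $t$ depends on $y$, $L$ or $\delta$. ∎

## C Proof of Proposition 4

For each pair $(n,N)$, partition $[0,1]^k$ into $N^k$ cubes of side $1/N$, and keep those that meet $\Theta$. Let $j(\theta)$ be the cube containing $\theta$. Treat consecutive blocks of $n$ observations as studies. Apply Theorem 1, with $\lambda=1$ and weights $1/(N^k+1)$, to the hypotheses

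$$
H_j=\{P^{\otimes n}:P\in H_\theta\text{ for some }\theta\text{ in cube }j\}.
$$

Call the resulting processes $S^{n,N}_{j,s}$. With $\pi_{n,N}=1/(n(n+1)N(N+1))$, define

$$
\tilde S_{\theta,m}=1-\gamma+\frac\gamma2\sum_{n,N\ge1}\pi_{n,N}\max_{0\le s\le m/n}\big(S^{n,N}_{j(\theta),s}\big)^{1/2}.
$$

For $P\in H_\theta$, Ville's inequality gives $\Pr(\sup_sS^{n,N}_{j(\theta),s}\ge x)\le1/x$. The square root of this supremum therefore has expectation at most 2. Since the $\pi_{n,N}$ sum to 1, we get $\mathbf E_P[\sup_m\tilde S_{\theta,m}]\le1$.

Now fix $n,N,m$ and $y$, and put $z_\theta=\tilde S_{\theta,m}/(1-\gamma)\ge1$. Parameters with $z_\theta=\infty$ contribute nothing to $\bar R$. We have $S^{n,N}_{j(\theta),t}\le(2z_\theta/(\gamma\pi_{n,N}))^2$, and

$$
\log(N^k+1)+2\log\frac2{\gamma\pi_{n,N}}\le\log(2N^k)+2\log\frac{8n^2N^2}\gamma\le c.
$$

Since $c\ge2$, Theorem 1 supplies a mean $K$ with

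$$
D_{j(\theta)}(K)\le\frac{c+2\log z_\theta}t\le\frac{c\,z_\theta}t\qquad\text{for all }\theta\in\Theta. \tag{10}
$$

Choose a representative $\theta_j\in\Theta$ in each cube, and put $f_j=L(\theta_j,\delta(\cdot))$. Under $H_j$, its expectation is at most $r+\omega$. Lemma 2, (4) and (10) give

$$
Kf_{j(\theta)}\le z_\theta\big(\sqrt{r+\omega}+\sqrt{c/t}\big)^2;
$$

if $r+\omega>1$, this is trivial. Apply (2) to the finitely many $f_j$, use $L(\theta,\mu)\le L(\theta_{j(\theta)},\mu)+\omega$, and divide by $\tilde S_{\theta,m}$. This proves (7).

For (8), the proof of Proposition 1 gives an action $a$ with $L(\theta_j,a)\le4bh(r+\omega)$ for every cube with $D_j(K)<1/(4h)$. Throughout these cubes, $L(\theta,a)\le4bh(r+\omega)+\omega$. In all other cubes, (10) gives $1/z_\theta\le\exp(c/2-t/(8h))$, while $L\le1$. This proves (8). ∎
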